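\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}

\title[Separability of unitarily invariant states -- an elementary proof]{On the separability of unitarily invariant random quantum states -- an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nechita gave conditions on the mean, the variance and the support of the limiting spectrum under which a unitarily invariant random state on $\C^n\otimes\C^d$ is PPT, separable, or entangled, for fixed $n$ and large $d$. We give a short, self-contained proof of this theorem which uses neither free probability nor strong asymptotic freeness. All the conditions follow from one eigenvalue bound. The bound comes from two first-order differential operators on the unitary group, which act on polynomials of low degree almost like complementary projections.
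\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Random density matrices are the standard way of asking whether a typical quantum state is entangled. For the induced measures of \cite{ZS01} the answer is well understood. Aubrun \cite{Aub12} found the threshold for the positivity of the partial transpose (the PPT property), Banica and Nechita \cite{BN13} treated the case where one subsystem has fixed dimension, and Aubrun, Szarek and Ye \cite{ASY14} located the threshold for separability.

In \cite{Nec18}, Nechita extended this study to all unitarily invariant ensembles with a strongly convergent spectrum, in the unbalanced regime. His proof, the only one we know of, rests on four substantial results. The limiting spectra of block-modified matrices are identified as free convolutions by \cite{ANV16}. Outlying eigenvalues are excluded by the strong asymptotic freeness theorem of Collins and Male \cite{CM14}, which builds on \cite{HT05}. The supports of the free convolutions are estimated by \cite{CFZ15}, and the entanglement witness is certified by \cite{CHN17}.

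The purpose of this work is to prove the main theorem of \cite{Nec18} without any of these results. We take for granted only the complete reducibility of unitary representations, the second moments of a uniform unit vector, and basic probability. The statement is as follows; the definitions are recalled in Sections \ref{sec:ensembles} and \ref{sec:cones}.

\begin{theorem}[{\cite[Theorem 1.1]{Nec18}}]\label{thm:main}
Fix $n\geq2$. Let $X_d\in\M_n(\C)\otimes\M_d(\C)$ be positive semidefinite, unitarily invariant random matrices converging strongly to a probability measure $\mu$ with mean $m$, variance $\sigma^2$ and support in $[A,B]\subseteq[0,\infty)$. Almost surely, for all large enough $d$:
\begin{itemize}
\item $X_d$ is PPT, provided that
\begin{equation}\label{eq:ppt}
n(m-2\sigma)>B-A+2\sigma.
\end{equation}
\item $X_d$ is separable, provided that at least one of the following holds:
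\begin{align}
(n^2+n-1)A&>B+m(n^2-2)+2\sigma\sqrt{n^2-2},\label{eq:sep+}\\
A&>(n^2-2)(B-m)+2\sigma\sqrt{n^2-2}.\label{eq:sep-}
\end{align}
\item $X_d$ is entangled, provided that $m>0$ and
\begin{equation}\label{eq:ent}
\frac Bm<1+n\frac{\sigma^2}{m^2}-2\frac\sigma m\sqrt{n-1}.
\end{equation}
\end{itemize}
\end{theorem}

The three items are three instances of one eigenvalue bound, Theorem \ref{thm:bound}. To prove it, we write the centered matrix as $UDU^*$ and let it act by multiplication on $\C^N$-valued polynomials in $U$ and $\bar U$, where $N=nd$. Differentiating on the left and on the right of $U$ gives two operators $P$ and $R$ which satisfy, for every constant matrix $b$,
\[
P+URU^*=I,\qquad PbP\approx\tr(b)P,\qquad RbR\approx\tr(b)R.
\]
The first relation is the Leibniz rule. The other two hold in degree much smaller than $\sqrt N$, because maximally entangled projections on overlapping pairs of tensor factors are almost orthogonal. The bound then follows from the inequalities of Bessel, Cauchy--Schwarz and Markov. It also gives a less restrictive condition than \eqref{eq:ppt}, see Proposition \ref{prop:ppt}.

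Several of the ideas are borrowed. Bounding a random matrix by restricting its multiplication operator to polynomials of low degree is the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26}, who treat Gaussian matrices by means of creation and annihilation operators. This is the closest earlier technique we know of. Our use of $P$ imitates the proof of Voiculescu's norm inequality for sums of free variables \cite{Voi86} (see also \cite{Jun05}), in which one projects onto the words that start with a given letter. The shape of the bound is that of the support estimate in \cite{CFZ15}. Operators such as $P$ and $R$ are classical in representation theory \cite{PP68}, and Biane \cite{Bia95} connected them to free probability. Finally, the deterministic tests for separability and entanglement are the ones chosen in \cite{Nec18}; we reprove them. Our contribution is to use the three relations above in place of freeness, directly in finite dimension.

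Sections \ref{sec:ensembles} and \ref{sec:cones} fix the setting. The three relations are established in Section \ref{sec:group} and the eigenvalue bound in Section \ref{sec:block}. Sections \ref{sec:ppt}, \ref{sec:sufficient} and \ref{sec:necessary} prove, in order, the three items of Theorem \ref{thm:main}.

\section{Unitarily invariant ensembles and their convergence}\label{sec:ensembles}

We write $\Tr$ for the trace and $\tr$ for the normalized trace, so that $\tr I=1$. Throughout, $N=nd$. A matrix $K\in\M_n(\C)$ is identified with $K\otimes I_d\in\M_N(\C)$, which does not change $\tr K$, and scalars stand for multiples of the identity.

A self-adjoint random matrix $X\in\M_N(\C)$ is \emph{unitarily invariant} if $VXV^*$ has the law of $X$ for every $V$ in the unitary group $\mathcal U_N$. Conditionally on its eigenvalues, $X$ then has the law of $UDU^*$, with $D$ a fixed diagonal matrix and $U$ Haar distributed.

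\begin{definition}\label{def:strong}
The sequence $(X_d)$ \emph{converges strongly} to a compactly supported probability measure $\mu$ if, almost surely, $\tr f(X_d)\to\int f\,d\mu$ and $\|f(X_d)\|\to\max_{\operatorname{supp}\mu}|f|$ for all polynomials $f$.
\end{definition}

We need only the cases $f(x)=x,\ x^2,\ B-x,\ x-A$, which give, almost surely,
\begin{equation}\label{eq:hyp}
\tr X_d\to m,\qquad \tr X_d^2\to m^2+\sigma^2,\qquad \liminf_{d\to\infty}\lmin(X_d)\geq A,\qquad \limsup_{d\to\infty}\lmax(X_d)\leq B.
\end{equation}
No assumption is made on the joint law of the $X_d$ for different $d$.

\begin{remark}
In \cite[Definition 2.2]{Nec18} the moments are written with an expectation, but the proofs there use almost sure convergence, and the theorem has to be read in this way. Indeed, let $X_d$ be a uniformly random projection, of rank $1$ with a small fixed probability $\delta$ and of rank $N-1$ otherwise. The norms and the expected moments converge to those of a Bernoulli law satisfying \eqref{eq:ppt}, yet $X_d$ fails to be PPT with probability at least $\delta$.
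\end{remark}

\section{Some analysis on the unitary group}\label{sec:group}

Let $(T_a)$ be an orthonormal basis of the real space of skew-Hermitian $N\times N$ matrices, for the scalar product $\Tr(S^*T)$. Let $F=\sum_{i,j}E_{ij}\otimes E_{ji}$ be the flip, and let $\omega=\frac1N\sum_{i,j}E_{ij}\otimes E_{ij}$ be the projection onto the maximally entangled vector. For any choice of the basis,
\begin{equation}\label{eq:basis}
\sum_aT_a\otimes T_a=-F,\qquad \sum_aT_a\otimes\overline{T_a}=N\omega,\qquad \sum_aT_a^2=-N.
\end{equation}
For a smooth function $f:\mathcal U_N\to\C^N$, define
\[
(Pf)(U)=\frac1N\sum_aT_a\,\frac{d}{dt}\Big|_{t=0}f(e^{-tT_a}U),\qquad
(Rf)(U)=\frac1N\sum_aT_a\,\frac{d}{dt}\Big|_{t=0}f(Ue^{tT_a}).
\]
These operators do not depend on the basis. Matrices, whether constant or depending on $U$, act on such functions by pointwise multiplication.

\begin{lemma}\label{lem:leibniz}
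We have $P+URU^*=I$.
\end{lemma}
\begin{proof}
At a given point $U$, the matrices $S_a=U^*T_aU$ form another orthonormal basis, with $T_aU=US_a$ and $e^{-tT_a}U=Ue^{-tS_a}$. For $f=Uh$, the Leibniz rule gives
\[
(Pf)(U)=-\frac1N\sum_aT_a^2\,Uh(U)+\frac1N\,U\sum_aS_a\,\frac{d}{dt}\Big|_{t=0}h(Ue^{-tS_a})=f(U)-U(Rh)(U).\qedhere
\]
\end{proof}

Let $\mathcal V_{p,q}\subset L^2(\mathcal U_N)$ be the span of the matrix entries of the representation $\pi_{p,q}(U)=U^{\otimes p}\otimes\bar U^{\otimes q}$. We regard $\Hs_{p,q}=\C^N\otimes\mathcal V_{p,q}$ as a space of $\C^N$-valued functions, with the scalar product $\mathbb E\langle f(U),g(U)\rangle$ given by the Haar probability measure. This space is stable under constant matrices, and $\Hs_{p,q}\subseteq\Hs_{p+1,q+1}$ because $\sum_j|U_{1j}|^2=1$.

\begin{lemma}\label{lem:proj}
The operators $P$ and $R$ preserve $\Hs_{p,q}$ and are self-adjoint on it. If $C$ denotes the restriction of either of them to $\Hs_{p,q}$, then for all $b\in\M_N(\C)$,
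\begin{equation}\label{eq:proj}
\|CbC-\tr(b)C\|\leq\frac{2(p+q)^2}{N}\,\|b\|.
\end{equation}
\end{lemma}
\begin{proof}
To a finite-dimensional unitary representation $\pi$ of $\mathcal U_N$, attach the operator
\[
C_\pi=\frac1N\sum_aT_a\otimes d\pi(T_a).
\]
It is self-adjoint, since both tensor factors are skew-adjoint. On $\Hs_{p,q}$, the operators $P$ and $R$ equal $C_\pi$ for the representations by left and by right translation on $\mathcal V_{p,q}$. The map $x\otimes y\mapsto x^\top\pi_{p,q}(\cdot)\,y$ exhibits these representations as quotients of direct sums of copies of $\overline{\pi_{p,q}}\cong\pi_{q,p}$ and of $\pi_{p,q}$, respectively. By complete reducibility, a quotient is unitarily equivalent to a subrepresentation. Inequality \eqref{eq:proj}, with $b$ acting on the factor $\C^N$, passes to direct sums and subrepresentations, and its right-hand side is symmetric in $p,q$. It is therefore enough to prove it for $\pi=\pi_{p,q}$.

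Number the tensor factors $0,1,\ldots,p+q$, so that $b$ acts on factor $0$. Let $F_k$ and $\omega_k$ denote $F$ and $\omega$ acting on factors $0$ and $k$. By \eqref{eq:basis},
\[
C_\pi=\Omega-E,\qquad \Omega=\sum_{k=p+1}^{p+q}\omega_k,\qquad E=\frac1N\sum_{k=1}^pF_k,
\]
where $\|\Omega\|\leq q$ and $\|E\|\leq p/N$. Assume $\|b\|\leq1$. We have $\omega_kb\,\omega_k=\tr(b)\omega_k$. For $k\neq l$, we have $\omega_kb\,\omega_l=\omega_k\omega_l\,b_k^\top$, where $b_k^\top$ is the transpose of $b$ acting on factor $k$. Moreover $\|\omega_k\omega_l\|=1/N$, since $\omega_k\omega_l\omega_k=N^{-2}\omega_k$. Hence $\|\Omega b\Omega-\tr(b)\Omega\|\leq q^2/N$. Adding the four terms that contain $E$, we get
\[
\|C_\pi bC_\pi-\tr(b)C_\pi\|\leq\frac{q^2}N+\frac{2pq}N+\frac{p^2}{N^2}+\frac pN\leq\frac{2(p+q)^2}N.\qedhere
\]
\end{proof}

\section{The separable and PPT cones}\label{sec:cones}

A positive semidefinite matrix $X\in\M_n(\C)\otimes\M_d(\C)$ is \emph{separable} if it is a sum of tensor products of positive semidefinite matrices, and \emph{entangled} otherwise. Separable matrices form a closed convex cone. The matrix $X$ is \emph{PPT} if its partial transpose $X^\Gamma=(\top\otimes\operatorname{id})(X)$ is also positive semidefinite. For a unit vector $u\in\C^n$, we write
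\[
X[u]=(u^*\otimes I_d)X(u\otimes I_d),\qquad \widetilde X=I_n\otimes(\Tr\otimes\operatorname{id})(X).
\]

We call a family $K_1,\ldots,K_r\in\M_n(\C)$ \emph{orthonormal} if $\tr(K_i^*K_j)=\delta_{ij}$. For an orthonormal basis,
\begin{equation}\label{eq:complete}
\sum_{i=1}^{n^2}K_iXK_i^*=n\widetilde X,\qquad\text{and in particular}\qquad\sum_{i=1}^{n^2}K_iK_i^*=n^2.
\end{equation}
Indeed, the sum does not depend on the basis, and the identity is clear for the basis $(\sqrt n\,E_{jk})$.

\section{Extremal eigenvalues of block-modified random matrices}\label{sec:block}

In this section we fix an orthonormal family $K_1,\ldots,K_r\in\M_n(\C)$, signs $\varepsilon_1,\ldots,\varepsilon_r\in\{\pm1\}$, and a number $\kappa\geq2$ such that $\sum_iK_iK_i^*\leq\kappa$. We study the block modification
\[
\Phi(Z)=\sum_{i=1}^r\varepsilon_iK_iZK_i^*,\qquad Z\in\M_N(\C),
\]
starting with the case of a deterministic spectrum.

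\begin{proposition}\label{prop:finite}
For every $\delta>0$, the following holds for all large enough $d$. Let $D\in\M_N(\C)$ be any self-adjoint matrix with $\tr D=0$, and put $\beta_D=\max_i\lmax(\varepsilon_iD)$ and $\sigma_D=(\tr D^2)^{1/2}$. If $U$ is Haar distributed, then
\[
\mathbb P\Big(\lmax\big(\Phi(UDU^*)\big)>\beta_D+2\sigma_D\sqrt{\kappa-1}+\delta\|D\|\Big)\leq N^{-2}.
\]
\end{proposition}
\begin{proof}
By homogeneity we may assume $\|D\|=1$, so that $\beta_D,\sigma_D\in[0,1]$. Put $Z=UDU^*$, $p=\lceil(\log N)^2\rceil$ and $\Hs=\Hs_{p,p}$. Below, $o(1)$ denotes a number or an operator whose norm tends to $0$ as $d\to\infty$, uniformly in $D$ and in the unit vector $f\in\Hs$. The right-hand side of \eqref{eq:proj} is $o(1)\|b\|$ on both $\Hs_{p,p}$ and $\Hs_{p,p+1}$. Taking $b=I$, we see that $P^2=P+o(1)$ and $R^2=R+o(1)$ on these spaces, and hence that $\|P\|\leq1+o(1)$. Set $Q=I-P$.

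\smallskip
\noindent\emph{Step 1: the quadratic form of $\Phi(Z)$ on $\Hs$.} Let $f\in\Hs$ be a unit vector, and put $g_i=K_i^*f\in\Hs$. The operator $W=[K_1P,\ldots,K_rP]:\Hs^r\to\Hs$ satisfies $(W^*W)_{ij}=PK_i^*K_jP=\delta_{ij}P+o(1)$ by Lemma \ref{lem:proj}. Thus $\|W\|\leq1+o(1)$, which gives the Bessel inequality
\begin{equation}\label{eq:bessel}
s:=\sum_i\|Pg_i\|^2=\|W^*f\|^2\leq1+o(1).
\end{equation}
Since $P^2+Q^2=I+o(1)$ and $\sum_i\|g_i\|^2\leq\kappa$, we also have
\begin{equation}\label{eq:rest}
\sum_i\|Qg_i\|^2\leq\kappa-s+o(1).
\end{equation}

Next, Lemma \ref{lem:leibniz} gives $Qg_i=URh_i$, where $h_i=U^*g_i\in\Hs_{p,p+1}$. Applying Lemma \ref{lem:proj} to $R$, with $b=D$ and $b=D^2$, we obtain
\begin{align*}
\langle Qg_i,ZQg_i\rangle&=\langle h_i,RDRh_i\rangle=o(1),\\
\|ZQg_i\|^2&=\langle h_i,RD^2Rh_i\rangle=\sigma_D^2\|Rh_i\|^2+o(1)=\sigma_D^2\|Qg_i\|^2+o(1).
\end{align*}
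We expand $g_i=Pg_i+Qg_i$ and use that $\varepsilon_iZ\leq\beta_D$ pointwise:
\[
\varepsilon_i\langle g_i,Zg_i\rangle\leq\beta_D\|Pg_i\|^2+2\sigma_D\|Pg_i\|\,\|Qg_i\|+o(1).
\]
Summing over $i$ and using Cauchy--Schwarz with \eqref{eq:bessel} and \eqref{eq:rest}, we get
\begin{equation}\label{eq:form}
\langle f,\Phi(Z)f\rangle\leq\beta_Ds+2\sigma_D\sqrt{s(\kappa-s)}+o(1)\leq\beta_D+2\sigma_D\sqrt{\kappa-1}+o(1).
\end{equation}
The last step uses that $s(\kappa-s)$ is increasing on $[0,1]$, as $\kappa\geq2$.

\smallskip
\noindent\emph{Step 2: moments.} Since $\|Z\|=1$ and $\sum_iK_iK_i^*\leq\kappa$, the random matrix $M=\Phi(Z)+\kappa$ is positive semidefinite. Let $\widehat M$ be the compression to $\Hs$ of the operator of multiplication by $M$. By \eqref{eq:form},
\[
0\leq\widehat M\leq L+o(1),\qquad L:=\kappa+\beta_D+2\sigma_D\sqrt{\kappa-1}\in[2,2\kappa+1].
\]
Multiplication by $M$ maps $\Hs_{k,k}$ into $\Hs_{k+1,k+1}$. So if $e_1,\ldots,e_N$ is the standard basis of $\C^N$, viewed as constant functions, then $M^ke_j\in\Hs$ for all $k\leq p$, and $M^pe_j=\widehat M^pe_j$. Therefore
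\[
\mathbb E\Tr M^p=\sum_{j=1}^N\langle e_j,\widehat M^pe_j\rangle\leq N\big(L+o(1)\big)^p.
\]
By Markov's inequality, $\mathbb P(\lmax(M)>L+\delta)\leq N\big(\frac{L+o(1)}{L+\delta}\big)^p$. As $L\leq 2\kappa+1$ and $p/\log N\to\infty$, this is at most $N^{-2}$ for large $d$, uniformly in $D$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $(X_d)$ be unitarily invariant self-adjoint random matrices satisfying \eqref{eq:hyp}. Put $\beta=B-m$ if all the signs $\varepsilon_i$ are $+1$, $\beta=m-A$ if they are all $-1$, and $\beta=\max(B-m,m-A)$ otherwise. Then, almost surely,
\[
\limsup_{d\to\infty}\lmax\big(\Phi(X_d-m)\big)\leq\beta+2\sigma\sqrt{\kappa-1}.
\]
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:finite} to $Z_d=X_d-\tr X_d$, conditionally on its eigenvalues. By the Borel--Cantelli lemma, for each $\delta>0$, almost surely for all large $d$,
\[
\lmax\big(\Phi(Z_d)\big)\leq\max_i\lmax(\varepsilon_iZ_d)+2\sqrt{(\kappa-1)\tr Z_d^2}+\delta\|Z_d\|.
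\]
Now use \eqref{eq:hyp}, and let $\delta\to0$ along a sequence.
\end{proof}

From now on, $(X_d)$ is as in Theorem \ref{thm:main}, and all asymptotic statements hold almost surely.

\section{The partial transpose}\label{sec:ppt}

\begin{proposition}\label{prop:ppt}
The matrix $X_d$ is PPT for all large $d$ provided that
\[
nm>\max(B-m,m-A)+2\sigma\sqrt{n^2-1}.
\]
In particular, this is the case under \eqref{eq:ppt}.
\end{proposition}
\begin{proof}
Take the orthonormal basis consisting of the matrices $\sqrt n\,E_{jj}$ and $\sqrt{n/2}\,(E_{jk}+E_{kj})$, with sign $-1$, and $\sqrt{n/2}\,(E_{jk}-E_{kj})$, with sign $+1$, where $j<k$. Then
\[
\Phi(X)=-n\sum_{j,k=1}^nE_{jk}XE_{jk}=-nX^\Gamma,
\]
and we can take $\kappa=n^2$ by \eqref{eq:complete}. Theorem \ref{thm:bound} gives
\[
\liminf_{d\to\infty}n\lmin(X_d^\Gamma)\geq nm-\max(B-m,m-A)-2\sigma\sqrt{n^2-1}.
\]
This proves the first claim. The right-hand side is at least $nm-(B-A)-2\sigma(n+1)$, which is positive under \eqref{eq:ppt}.
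\end{proof}

\section{Sufficient conditions -- two averaging formulas}\label{sec:sufficient}

The next criterion is \cite[Proposition 7.1]{Nec18}. It reflects the fact that strongly depolarizing channels break entanglement \cite{HH99}; see \cite{LACRS16} for related criteria. We prove it by writing down the separable decompositions.

\begin{lemma}\label{lem:sep}
If one of the matrices $Y_+=(n+1)X-\widetilde X$ and $Y_-=n\widetilde X-(n^2-1)X$ is positive semidefinite, then $X$ is separable.
\end{lemma}
\begin{proof}
For the uniform probability measure on the unit sphere of $\C^n$, we have $\int uu^*\,du=I/n$ and $\int uu^*\otimes uu^*\,du=(I+F)/(n(n+1))$, where $F$ is now the flip on $\C^n\otimes\C^n$. Hence, for every $Y$,
\[
\int I_n\otimes Y[u]\,du=\frac{\widetilde Y}n,\qquad \int uu^*\otimes Y[u]\,du=\frac{Y+\widetilde Y}{n(n+1)}.
\]
Since $\widetilde{Y_\pm}=\widetilde X$, substituting $Y=Y_\pm$ yields
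\[
X=n\int uu^*\otimes Y_+[u]\,du=\frac n{n-1}\int(I_n-uu^*)\otimes Y_-[u]\,du.
\]
Under the hypothesis, one of the two integrands is a tensor product of positive semidefinite matrices for every $u$.
\end{proof}

\begin{proposition}\label{prop:sep}
Under \eqref{eq:sep+} or \eqref{eq:sep-}, the matrix $X_d$ is separable for all large $d$.
\end{proposition}
\begin{proof}
Let $K_1,\ldots,K_{n^2-1}$ be an orthonormal basis of the traceless $n\times n$ matrices. Together with $I_n$ they form an orthonormal basis of $\M_n(\C)$, so \eqref{eq:complete} gives
\[
S_d:=\sum_iK_iX_dK_i^*=n\widetilde{X_d}-X_d,\qquad \sum_iK_iK_i^*=n^2-1.
\]
Apply Theorem \ref{thm:bound} with $\kappa=n^2-1$, once with all signs $-1$ and once with all signs $+1$:
\[
A+(n^2-2)m-2\sigma\sqrt{n^2-2}-o(1)\leq S_d\leq B+(n^2-2)m+2\sigma\sqrt{n^2-2}+o(1).
\]
For $X=X_d$, the matrices of Lemma \ref{lem:sep} satisfy
\[
nY_+=(n^2+n-1)X_d-S_d,\qquad Y_-=S_d-(n^2-2)X_d.
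\]
As $A-o(1)\leq X_d\leq B+o(1)$, we get $\liminf\lmin(Y_+)>0$ under \eqref{eq:sep+} and $\liminf\lmin(Y_-)>0$ under \eqref{eq:sep-}. Lemma \ref{lem:sep} applies in both cases.
\end{proof}

\begin{remark}
In \cite[Theorem 6.3 and Proposition 7.5]{Nec18}, the first two items are also phrased as the positivity of the supports of certain free convolutions. By \cite[Theorem 5.1]{ANV16}, these measures are the limiting eigenvalue distributions of $X_d^\Gamma$ and $Y_\pm$. We have bounded the smallest eigenvalues of these matrices away from zero, so that formulation follows as well. The identification of the limits plays no role in the proof of Theorem \ref{thm:main}.
\end{remark}

\section{Necessary conditions -- the state as its own witness}\label{sec:necessary}

As in \cite[Section 8]{Nec18}, we test $X_d$ against itself. The following proposition completes the proof of Theorem \ref{thm:main}.

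\begin{proposition}\label{prop:ent}
Under \eqref{eq:ent}, the matrix $X_d$ is entangled for all large $d$.
\end{proposition}
\begin{proof}
Fix a unit vector $u\in\C^n$. Apply Theorem \ref{thm:bound} to the single matrix $K_1=\sqrt n\,uu^*$, with sign $+1$ and $\kappa=n$. Since $\Phi(X_d-m)=n\,uu^*\otimes(X_d[u]-m)$, we obtain
\[
\limsup_{d\to\infty}\lmax(X_d[u])\leq\theta:=m+\frac{B-m+2\sigma\sqrt{n-1}}n.
\]
This holds simultaneously for all $u$ in a countable dense subset of the unit sphere of $\C^n$. The sphere is compact and does not depend on $d$, and the functions $u\mapsto\lmax(X_d[u])$ are Lipschitz with the bounded constants $2\|X_d\|$. Hence $\theta_d:=\max_u\lmax(X_d[u])$ satisfies $\limsup\theta_d\leq\theta$.

If $X_d$ is separable, then $X_d=\sum_jt_jw_jw_j^*$ with $t_j\geq0$ and unit product vectors $w_j$, so that
\[
\Tr X_d^2=\sum_jt_j\langle w_j,X_dw_j\rangle\leq\theta_d\Tr X_d.
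\]
If this happened for infinitely many $d$, then \eqref{eq:hyp} would give $m^2+\sigma^2\leq m\theta$. But \eqref{eq:ent}, multiplied by $m^2/n$, says exactly that $m\theta<m^2+\sigma^2$.
\end{proof}

\begin{thebibliography}{BKNPW26}

\bibitem[ANV16]{ANV16} O.~Arizmendi, I.~Nechita and C.~Vargas, \emph{On the asymptotic distribution of block-modified random matrices}, J. Math. Phys. 57 (2016), 015216.

\bibitem[Aub12]{Aub12} G.~Aubrun, \emph{Partial transposition of random states and non-centered semicircular distributions}, Random Matrices Theory Appl. 1 (2012), 1250001.

\bibitem[ASY14]{ASY14} G.~Aubrun, S.~J.~Szarek and D.~Ye, \emph{Entanglement thresholds for random induced states}, Comm. Pure Appl. Math. 67 (2014), 129--171.

\bibitem[BKNPW26]{BKNPW26} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982 (2026).

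\bibitem[BN13]{BN13} T.~Banica and I.~Nechita, \emph{Asymptotic eigenvalue distributions of block-transposed Wishart matrices}, J. Theoret. Probab. 26 (2013), 855--869.

\bibitem[Bia95]{Bia95} P.~Biane, \emph{Representations of unitary groups and free convolution}, Publ. Res. Inst. Math. Sci. 31 (1995), 63--79.

\bibitem[CFZ15]{CFZ15} B.~Collins, M.~Fukuda and P.~Zhong, \emph{Estimates for compression norms and additivity violation in quantum information}, Internat. J. Math. 26 (2015), 1550002.

\bibitem[CHN17]{CHN17} B.~Collins, P.~Hayden and I.~Nechita, \emph{Random and free positive maps with applications to entanglement detection}, Int. Math. Res. Not. (2017), 869--894.

\bibitem[CM14]{CM14} B.~Collins and C.~Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem[HT05]{HT05} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\operatorname{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. 162 (2005), 711--775.

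\bibitem[HH99]{HH99} M.~Horodecki and P.~Horodecki, \emph{Reduction criterion of separability and limits for a class of distillation protocols}, Phys. Rev. A 59 (1999), 4206--4216.

\bibitem[Jun05]{Jun05} M.~Junge, \emph{Embedding of the operator space $OH$ and the logarithmic `little Grothendieck inequality'}, Invent. Math. 161 (2005), 225--286.

\bibitem[LACRS16]{LACRS16} M.~Lewenstein, R.~Augusiak, D.~Chru\'sci\'nski, S.~Rana and J.~Samsonowicz, \emph{Sufficient separability criteria and linear maps}, Phys. Rev. A 93 (2016), 042335.

\bibitem[Nec18]{Nec18} I.~Nechita, \emph{On the separability of unitarily invariant random quantum states -- the unbalanced regime}, arXiv:1802.00067 (2018).

\bibitem[PP68]{PP68} A.~M.~Perelomov and V.~S.~Popov, \emph{Casimir operators for semisimple Lie groups}, Math. USSR-Izv. 2 (1968), 1313--1335.

\bibitem[Voi86]{Voi86} D.~Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. 66 (1986), 323--346.

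\bibitem[ZS01]{ZS01} K.~\.Zyczkowski and H.-J.~Sommers, \emph{Induced measures in the space of mixed quantum states}, J. Phys. A 34 (2001), 7111--7125.

\end{thebibliography}

\end{document}
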